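\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\lab}{\langle}
\newcommand{\rab}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Co}{\textsl{Co}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Vf}{V^{f\natural}}
\newcommand{\Och}{\Omega^{\mathrm{ch}}}
\newcommand{\vosa}{vertex operator superalgebra}
\newcommand{\vosas}{vertex operator superalgebras}

\theoremstyle{plain}
\newtheorem*{introthm}{Theorem}
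\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{\textsc{The Conway Moonshine Module and\\ the Compact Dual of K3 Moduli Space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Conway moonshine module is known to reproduce the symmetry groups, and most of the twined elliptic genera, of K3 sigma models. We show that it carries an $80$-dimensional family of $N=(4,4)$ superconformal structures with these symmetry groups. Every oriented four-plane in the space of the Leech lattice determines two commuting small $N=4$ algebras of central charge $6$, and this accounts for all such structures. So their moduli space is the quotient by Conway's group of the compact dual of the K3 period domain. We prove that the half twist at a very general point is isomorphic, as a vertex superalgebra, to the cohomology of the chiral de Rham complex of a K3 surface. We also prove that the tetrahedral K3 model supplies the only bulk spectrum in the family.
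\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A sigma model on a K3 surface has two commuting copies of the small $N=4$ superconformal algebra at central charge $6$. Such models are parameterized by positive four-planes in $\RR^{4,20}$, up to the action of an arithmetic group \cite{AM,NW}. Gaberdiel--Hohenegger--Volpato \cite{GHV} found that their supersymmetry preserving automorphism groups are the subgroups of Conway's group $\Co_0$ that fix a four-plane in a different space, namely $\Lambda\otimes\RR$, where $\Lambda$ is the Leech lattice. Huybrechts \cite{Huy} proved a counterpart for derived categories.

Duncan--Mack-Crane \cite{DM} then found that the resemblance extends to elliptic genera. Let $\Vf$ be the Conway moonshine module \cite{FLM,Dun}, a self-dual \vosa{} of central charge $12$. To an element $g\in\Co_0$ that fixes a four-plane they attached a graded trace $\phi_g$ on its canonically twisted module. The function $\phi_1$ is the K3 elliptic genus, and with a few exceptions the twined genera expected from K3 sigma models are among the $\phi_g$ \cite{CHVZ}.

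Creutzig--Duncan--Riedler \cite{CDR} asked how this appearance of the K3 elliptic genus is related to the geometric ones, via sigma models and the chiral de Rham complex. They identified $\Vf$ with the NS-NS sector of one K3 sigma model, the tetrahedral model of \cite{GTVW}, and Taormina--Wendland \cite{TW} did so independently. They also noted that the twined genera of the Gepner model $(1)^6$ are reproduced without any such identification, and asked for an underlying mechanism. Recently Angius--Giaccari--Harrison--Volpato \cite{AGHV} have conjecturally extended the correspondence to topological defects, and have stressed that it still lacks an explanation away from the tetrahedral model. The difficulty is that K3 models depend on $80$ parameters, while $\Vf$ is a single object. This suggests the following.
\begin{quote}
\noindent{\bf Main Question:} {\em What structure does a four-plane determine on the Conway moonshine module, and what does that structure have to do with K3 surfaces?}
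\end{quote}
Our answer is that the parameters are present in $\Vf$ as the ways of dividing its supersymmetry into two halves. An {\em $N=(4,4)$ structure} is, roughly, a commuting pair of small $N=4$ algebras at $c=6$ whose Virasoro vectors sum to that of the whole (cf. Definition \ref{def:44}). Write $\Gr_4^+(E)$ for the Grassmannian of oriented four-planes in a Euclidean space $E$.

\begin{introthm}
Every $\Pi\in\Gr_4^+(\Lambda\otimes\RR)$ determines an $N=(4,4)$ structure on $\Vf$, and the following hold.
\begin{enumerate}
\item The isomorphism classes of $N=(4,4)$ structures on $\Vf$ are in bijection with $\Co_0\backslash\Gr_4^+(\Lambda\otimes\RR)$. The symmetry group at $\Pi$ is the pointwise stabilizer of $\Pi$ in $\Co_0$.
\item The twined elliptic genera of these structures are the functions $\phi_g$.
\item For $\Pi$ outside a countable union of proper real algebraic subsets, the half twist of $\Vf$ at $\Pi$ is isomorphic to the vertex superalgebra $H^*(X,\Och_X)$, for every projective K3 surface $X$.
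\item Only finitely many $\Pi$ make $\Vf$ a potential bulk superconformal field theory in the sense of \cite{CDR}, and each of these gives the spectrum of the tetrahedral model.
\end{enumerate}
\end{introthm}

This summarizes Theorems \ref{thm:construct}, \ref{thm:class}, \ref{thm:twine}, \ref{thm:cdr} and \ref{thm:bulk}. The Grassmannian in the first part is the compact dual of the symmetric space of positive four-planes in $\RR^{4,20}$. Theorem \ref{thm:class} in fact treats all unitary self-dual \vosas{} of central charge $12$. It finds exactly one further family, of dimension $16$, which is related in the same way to the moduli space of four-torus models. The third part shows that the Conway and chiral de Rham realizations of the K3 elliptic genus are traces on the same vertex superalgebra.

Several earlier works come close to our construction. In \cite{CDDHKW} the Conway supercurrent is decomposed under currents attached to a two-plane or three-plane, and this yields $N=2$ and $N=4$ algebras at $c=12$. We use the same idea. An action of the $N=4$ algebra at $c=6$ is attached to a four-plane in \cite{CDHK}, and a commuting pair is exhibited at the tetrahedral point in \cite{CDR,TW}. To our knowledge, a commuting pair that is invariant under the stabilizer of an arbitrary four-plane has not appeared before. The four-torus correspondence is studied in \cite{ACDV}.

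For the third part we rely on Song's computation \cite{So1,So2} of the global sections of $\Och_X$. We reach it through an algebraic version of the first order lifting of currents at an orbifold point (cf. \cite{GPZ,KZ}), together with Borisov's idea \cite{Bor} of detecting regular sections of $\Och$ by screening operators. The analogous assertion for sigma models, that $H^*(X,\Och_X)$ is their generic space of BPS states, is discussed by Wendland \cite{Wen}.

We should say what is not claimed. The members of our family are chiral objects, and we do not construct K3 sigma models. Nor do we prove that the twined genera of a given sigma model are among the $\phi_g$, which is expected to fail in a few cases \cite{CHVZ}.

The article is organized as follows. Background is collected in \S\ref{sec:back}. We construct the $N=(4,4)$ structures in \S\ref{sec:str:con} and classify them in \S\ref{sec:str:class}. The half twist is introduced in \S\ref{sec:half:gen}. We determine the generic chiral algebra in \S\ref{sec:half:lift}, and make the comparison with the chiral de Rham complex in \S\ref{sec:half:cdr}. Bulk theories are considered in \S\ref{sec:bulk}.

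\section{Background}\label{sec:back}

\subsection{Vertex Superalgebra}\label{sec:back:vosa}

We follow the conventions of \cite{CDR}. In particular, $F(n)$ is the \vosa{} of $n$ free fermions, and the cosets of $D_n$ in its dual are labelled $[0],\dots,[3]$, with $[2]$ the vector class and $D_n^+=D_n\cup(D_n+[1])$. Write $Y(a,z)=\sum a_{(n)}z^{-n-1}$, and set $a_n:=a_{(n+h-1)}$ if $a$ has weight $h$. We often use skew symmetry,
\begin{gather}\label{eqn:skew}
a_{(n)}b=-(-1)^{|a||b|}\sum_{k\geq0}\frac{(-1)^{n+k}}{k!}L_{-1}^k\,b_{(n+k)}a .
\end{gather}

A unitary \vosa{} \cite{AL,CGH} has a positive definite Hermitian form with $\lab\vac,\vac\rab=1$. Each homogeneous quasi-primary vector $a$ has a conjugate $a^*$ with $(a_n)^\dagger=(a^*)_{-n}$, and we call $a$ {\em Hermitian} if $a^*=a$. The \vosa{} of a positive definite integral lattice is unitary, and a unitary structure on a simple \vosa{} of CFT type is unique up to automorphism \cite{CGH}. Isomorphisms of unitary \vosas{} are understood to be unitary.

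\begin{thm}[\cite{CDR}]\label{thm:CDR}
A self-dual $C_2$-cofinite \vosa{} of CFT type with central charge $12$ is isomorphic to $V_{D_{12}^+}$, $V_{E_8}\otimes F(8)$ or $F(24)$.
\end{thm}

We also need Li's spectral flow \cite{Li}. Let $\ell$ be an even vector of weight one such that $\ell_0\ell=0$, $\ell_1\ell\in\CC\vac$, and $\ell_0$ is diagonalizable with eigenvalues in $\frac12\ZZ$. Then
\begin{gather}\label{eqn:Li}
Y^\ell(a,z):=Y(\Delta(z)a,z),\qquad \Delta(z):=z^{\ell_0}\exp\Big(-\sum_{k\geq1}\frac{\ell_k}{k}(-z)^{-k}\Big),
\end{gather}
makes the ambient vertex superalgebra an $e^{2\pi i\ell_0}$-twisted module over itself.

\subsection{Superconformal Algebras}\label{sec:back:sca}

A {\em supercurrent} is a Hermitian vector $G$ of weight $\frac32$ with $G_{(0)}G=2\omega$. Applying $L_2$ to this equation gives $\lab G,G\rab=\frac23c$.

Let $\cA$ be the simple small $N=4$ \vosa{} at $c=6$, with its unitary structure \cite{ET}. It is generated by a copy of $\mathfrak{sl}_2$ at level one, with standard basis $J,J^\pm$, and a real four-dimensional space of Hermitian vectors of weight $\frac32$. This space is isomorphic to the quaternions $\HH$ as an $SU(2)$-module, and its vectors of square norm $4$ are supercurrents. We call $J_0$-eigenvalues {\em charges}, so $J^\pm$ has charge $\pm2$. A supercurrent decomposes as $G=G_++G_-$, where $G_\pm$ has charge $\pm1$. The operator $Q:=(G_+)_{(0)}$ satisfies
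\begin{gather}\label{eqn:Q}
Q^2=0,\qquad \{Q,Q^\dagger\}=L_0-\tfrac12J_0,\qquad \{Q,(G_-)_{(0)}\}=L_{-1}.
\end{gather}
On a unitary module we have $L_0\geq\frac12|J_0|$ and $L_0\geq\frac14J_0^2$.

Write $M(h,j)$ for the Neveu--Schwarz Verma module at $c=6$ whose highest weight vector has weight $h$ and charge $j$, and $L(h,j)$ for its irreducible quotient. The unitary ones are $L(\frac12,1)$ and the $L(h,0)$ with $h\geq0$ \cite{ET}. Set
\begin{gather}
I:=\{(\tfrac12,1)\}\cup\{(n,0)\mid n\in\ZZ,\ n\geq1\}.
\end{gather}

\begin{lem}\label{lem:ss}
Let $M$ be an $\cA$-module on which $L_0$ and $J_0$ are diagonalizable, and $L_0$ has finite-dimensional eigenspaces and spectrum in $\frac12\ZZ_{\geq0}$. If $M$ has the same character as a direct sum of modules $L(\lambda)$ with $\lambda\in I$, then $M$ is isomorphic to that direct sum.
\end{lem}

\begin{proof}
We use the determinant formula that was conjectured by Kent--Riggs \cite{KR} and proved by Kac--Wakimoto (\cite{KW}, \S\S7--8, with $k=-2$). Set $\kappa(h,j):=8h-(j+1)^2$. The non-constant factors of the Shapovalov determinants of $M(h,j)$, and the corresponding shifts $s$ of $(h,j)$, are as follows.
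\begin{gather*}
\begin{array}{llll}
\text{(a)}&\kappa+(2m+n)^2,& s=(mn,0),& m,n\in\ZZ_{\geq1},\\
\text{(b)}&\kappa+(4m\mp(j+1))^2,& s=(m,\pm1),& m\in\frac12+\ZZ_{\geq0},\\
\text{(c)}&n-2m\mp(j+1),& s=(mn,\mp2n),& m\in\ZZ_{\geq0},\ n\in\ZZ_{\geq1}.
\end{array}
\end{gather*}
In (c) the lower sign requires $m\geq1$. Up to a constant, the generating function of the exponents of a factor is the Verma character multiplied by $e^s$ in cases (a) and (c), and by $e^s/(1+e^s)$ in case (b). By the Jantzen sum formula, an irreducible subquotient of $M(\lambda)$ other than $L(\lambda)$ is therefore a subquotient of some $M(\lambda+rs)$. Here $s$ belongs to a factor vanishing at $\lambda$, and $r$ is a positive integer, equal to $1$ except in case (b).

Let $j$ be an integer. Factors (a) and (b) can vanish only if $\kappa(\lambda)\leq0$. In case (a) we then have $\kappa(\lambda+s)=-(2m-n)^2\leq0$. The factor (b) equals $8(h+2m^2\mp m(j+1))$, which is invariant under its own shift, so $\kappa(\lambda+rs)\leq0$ for all $r$. In case (c) we have $\kappa(\lambda+s)=\kappa(\lambda)$. By induction, if $L(\mu)$ is a subquotient of $M(\lambda)$ then $\kappa(\lambda)$ and $\kappa(\mu)$ are equal or are both non-positive. Now $\kappa(\frac12,1)=0$ and $\kappa(n,0)=8n-1$. So for $\lambda,\mu\in I$ this happens only if $\lambda=\mu$.

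The irreducible subquotients of $M$ are determined by its character. Hence every highest weight vector of $M$ generates an irreducible submodule, and the same is true for the contragredient of $M$. Let $\lambda=(h,j)$ be a weight of $M$ with $h$ minimal, and $j$ maximal subject to this, and let $d$ be its multiplicity. We obtain maps $L(\lambda)^{\oplus d}\to M\to L(\lambda)^{\oplus d}$ that are bijective on the $\lambda$ weight space. So $L(\lambda)^{\oplus d}$ splits off. Repeating this exhausts each $L_0$-eigenspace in finitely many steps.
\end{proof}

\subsection{The Conway Module}\label{sec:back:conway}

Let $E$ be a Euclidean space of dimension $24$, and set $\Vf:=V_{D_{12}^+}$. The even part of $\Vf$ is that of the free fermion algebra on $E_\CC$. We have $\Vf_{1/2}=0$ and $\Vf_1=\bigwedge^2E_\CC=\so(E)_\CC$, and $S:=\Vf_{3/2}$ is a half-spin representation. The group $\Spin(E)$ acts on $\Vf$, with $-1$ acting as $(-1)^F$. Every unitary automorphism arises in this way, since an outer automorphism of $\so(E)$ does not preserve $S$. The real even Clifford algebra $\Cl^0(E)$ is spanned by $\Spin(E)$, so it preserves the Hermitian vectors in $S$.

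\begin{thm}[\cite{Dun}]\label{thm:Dun}
The supercurrents of $\Vf$ form a single orbit for $\Spin(E)$. The stabilizer of a supercurrent maps isomorphically onto the automorphism group $\Co_0$ of a Leech lattice $\Lambda\subset E$, and its center acts trivially on $\Vf$.
\end{thm}

Conjugacy under the compact group follows from conjugacy under its complexification. For suppose that $G$ and $ke^\xi G$ are supercurrents, with $k\in\Spin(E)$ and $\xi\in i\,\so(E)$. The convex function $t\mapsto\|e^{t\xi}G\|^2$ is stationary at $0$ and takes the same value at $1$, so $\xi G=0$.

The canonically twisted module is $\Vf_\tw=V_{D_{12}+[2]}\oplus V_{D_{12}+[3]}$. We take the first summand to be even. Its lowest weight space is $E_\CC$, and $\Co_0$ acts on $\Vf_\tw$ through $\Spin(E)$.

\subsection{The Chiral de Rham Complex}\label{sec:back:cdr}

The chiral de Rham complex $\Och$ \cite{MSV} is a sheaf of vertex superalgebras on a smooth variety or complex manifold. In coordinates $\gamma^a$ it is generated by functions, even fields $\beta_a$, and odd fields $b_a,c^a$, with
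\begin{gather}
\beta_a(z)\gamma^{b}(w)\sim\frac{\delta_a^b}{z-w},\qquad b_a(z)c^{b}(w)\sim\frac{\delta_a^b}{z-w}.
\end{gather}
The $b_a$ transform as vector fields. The odd derivation $d$ with $d\gamma^a=c^a$ and $db_a=\beta_a$ is independent of coordinates. On a K3 surface we use the Virasoro element for which $b_a$ and $c^a$ have weight $\frac12$.

\begin{thm}[\cite{BL,MS,So1,So2,So3}]\label{thm:song}
Let $X$ be a projective K3 surface and set $H^i:=H^i(X,\Och_X)$.
\begin{enumerate}
\item We have $H^0\cong\cA$, and $H^2\cong\cA$ as an $\cA$-module.
\item The K3 elliptic genus is $\sum_i(-1)^i\tr_{H^i}\big((-1)^{J_0}y^{J_0-1}q^{L_0-J_0/2}\big)$.
\item If $u\in H^1$ and $v_{(n)}u=0$ for all $v\in H^1$ and $n\in\ZZ$, then $u=0$.
\end{enumerate}
\end{thm}

The first part is due to Song, and the second to Borisov--Libgober. The third is a consequence of chiral Poincar\'e duality (\cite{MS}, 1.1 and 1.2). This provides a non-degenerate contravariant form on $H^*$ that pairs $H^1$ with itself, and contravariance expresses the pairing of $v=v_{(-1)}\vac$ with $u$ in terms of modes of $H^1$ applied to $u$. The parity on $H^i$ is $(-1)^{J_0+i}$, and the algebraic and analytic cohomologies agree \cite{MS}.

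\section{Superconformal Structures}\label{sec:str}

\begin{defn}\label{def:44}
An {\em $N=(4,4)$ structure} on a unitary \vosa{} $W$ of central charge $12$ is an ordered pair $(A',A'')$ of commuting subalgebras, each the image of a $*$-preserving embedding of $\cA$, such that
\begin{gather}\label{eqn:def44}
\omega'+\omega''=\omega,\qquad (-1)^{J_0'+J_0''}=(-1)^F.
\end{gather}
Its {\em symmetry group} consists of the unitary automorphisms of $W$ that fix $A'$ and $A''$ pointwise. Its {\em chiral algebras} are $V':=\ker L_0''$ and $V'':=\ker L_0'$, which are the commutants of $A''$ and $A'$, respectively.
\end{defn}

Primes indicate the copy of $\cA$ to which an object belongs. The second condition in (\ref{eqn:def44}) says that spectral flow carries $W$ to its canonically twisted module, as it does for K3 and torus sigma models.

\subsection{Construction}\label{sec:str:con}

Let $W=\Vf$ and fix a supercurrent $G$. Let $\Pi\subset E$ be an oriented four-plane. Choose an orthonormal basis $e_1,\dots,e_{24}$ of $E$ that begins with an oriented basis of $\Pi$, and set
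\begin{gather}
\epsilon:=e_1e_2e_3e_4,\qquad p':=\tfrac12(1+\epsilon),\qquad p'':=\tfrac12(1-\epsilon).
\end{gather}
Then $\Cl^0(\Pi)=\HH p'\oplus\HH p''$ and $\Spin(\Pi)=K'\times K''$. Here $K'$ acts by unit quaternions on $p'S$ and trivially on $p''S$, and conversely for $K''$. Their complexified Lie algebras $\fk',\fk''\subset W_1$ are commuting copies of $\mathfrak{sl}_2$ at level one. Set
\begin{gather}
G':=p'G,\qquad G'':=p''G,\qquad U':=\Cl^0(\Pi)G',\qquad U'':=\Cl^0(\Pi)G''.
\end{gather}
Let $A'_\Pi$ be the subalgebra generated by $\fk'$ and $U'$, and define $A''_\Pi$ similarly.

The construction rests on a property of $G$ that goes back to \cite{Dun}. For $C\subset\{1,\dots,24\}$ write $e_C$ for the ordered product of the $e_i$ with $i\in C$.

\begin{lem}\label{lem:design}
We have $\lab e_CG,G\rab=0$ whenever $|C|\in\{2,4,6\}$. Also, $\lab G',G'\rab=\lab G'',G''\rab=4$.
\end{lem}

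\begin{proof}
If $|C|$ is $2$ or $6$ then $e_C^2=-1$. Since $e_C$ acts orthogonally on the real space of Hermitian vectors, it is antisymmetric there, and the claim follows.

Let $\nu'$ be the Sugawara vector of $\fk'$, which has central charge $1$. Then $\nu'_0$ acts on $S$ as $\frac14p'$. By (\ref{eqn:skew}) and $W_{1/2}=0$ we have $G_{(1)}\nu'=\nu'_{(1)}G$. Hence
\[
\tfrac14\lab G',G'\rab=\lab G_{(1)}\nu',G\rab=\lab\nu',G_{(0)}G\rab=2\lab\nu',\omega\rab=1.
\]
The same holds for $G''$, so $\lab\epsilon G,G\rab=0$. As $\Pi$ is arbitrary this proves the case $|C|=4$.
\end{proof}

\begin{thm}\label{thm:construct}
For every oriented four-plane $\Pi\subset E$ the pair $(A'_\Pi,A''_\Pi)$ is an $N=(4,4)$ structure on $\Vf$.
\end{thm}

\begin{proof}
Let $u,v\in S$ be Hermitian and let $\xi\in W_1$. Then $\xi_{(1)}u=0$ since $W_{1/2}=0$, so $u_{(0)}\xi=-\xi_{(0)}u$. It follows that
\begin{gather}\label{eqn:u1v}
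u_{(2)}v=\lab u,v\rab\vac,\qquad \lab\xi,u_{(1)}v\rab=-\lab\xi_{(0)}u,v\rab.
\end{gather}

Take $u=aG$ and $v=bG$ with $a,b\in\Cl^0(\Pi)$, and let $i<j$ with $j>4$. Then $\lab e_ie_ju,v\rab=\lab b^\dagger e_ie_jaG,G\rab$. The element $b^\dagger e_ie_ja$ is a combination of the $e_C$ with $|C|$ even and $j\in C\subset\{1,2,3,4,i,j\}$. So this inner product vanishes by Lemma \ref{lem:design}, and (\ref{eqn:u1v}) shows that $u_{(1)}v\in\fk'\oplus\fk''$. Equivariance under $K'\times K''$ now gives
\begin{gather}\label{eqn:U1U}
U'_{(1)}U'\subset\fk',\qquad U''_{(1)}U''\subset\fk'',\qquad U'_{(1)}U''=U'_{(2)}U''=0.
\end{gather}

Next apply the automorphism $\epsilon$ to $G_{(0)}G=2\omega$. It fixes $\omega$ and $G'$ and negates $G''$, so $G'_{(0)}G''+G''_{(0)}G'=0$. The two terms are equal by (\ref{eqn:skew}) and (\ref{eqn:U1U}), so both vanish. The groups $K'$ and $K''$ move $G'$ and $G''$ independently, so $U'_{(0)}U''=0$. Also $\fk'$ commutes with $U''$, and $\fk''$ commutes with $U'$. Thus $A'_\Pi$ and $A''_\Pi$ commute.

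Set $\omega':=\frac12G'_{(0)}G'$ and $\omega'':=\frac12G''_{(0)}G''$. Then $\omega=\omega'+\omega''$. Since $\omega''$ commutes with $A'_\Pi$, the vector $\omega'$ is a conformal vector for $A'_\Pi$ that induces the given grading, and it is fixed by $K'$. Its central charge is $\frac32\lab G',G'\rab=6$. The group $K'$ is transitive on spheres in $U'$, so $u_{(0)}u=\frac12\lab u,u\rab\omega'$ for all $u\in U'$. By polarization and (\ref{eqn:skew}),
\begin{gather}\label{eqn:u0v}
u_{(0)}v=\tfrac12\lab u,v\rab\omega'+\tfrac12L_{-1}u_{(1)}v\qquad(u,v\in U').
\end{gather}

Equations (\ref{eqn:u1v})--(\ref{eqn:u0v}) determine all operator products among $\omega'$, $\fk'$ and $U'$ from the central charge, the level, and the orthogonal $SU(2)$-module $U'\cong\HH$. The generators of $\cA$ satisfy the same equations. So $A'_\Pi$ is a quotient of the universal small $N=4$ vertex superalgebra at $c=6$. It is unitary of CFT type, hence simple, so $A'_\Pi\cong\cA$. The same argument applies to $A''_\Pi$.

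Finally, $(-1)^{J_0'}$ and $(-1)^{J_0''}$ are the actions of $-\epsilon$ and $\epsilon$. Their product is $-1\in\Spin(E)$, which acts as $(-1)^F$.
\end{proof}

\subsection{Classification}\label{sec:str:class}

Identify $E$ with $\Lambda\otimes\RR$ by Theorem \ref{thm:Dun}, and let $\Gamma_\Pi$ be the pointwise stabilizer of $\Pi$ in $\Co_0$. Write $\mathcal{W}^+$ for the rotation subgroup of the Weyl group of $E_8$.

\begin{thm}\label{thm:class}
Let $W$ be a unitary self-dual $C_2$-cofinite \vosa{} of CFT type that admits an $N=(4,4)$ structure. Then one of the following holds.
\begin{enumerate}
\item $W\cong\Vf$. The map $\Pi\mapsto(A'_\Pi,A''_\Pi)$ is a bijection from $\Co_0\backslash\Gr_4^+(\Lambda\otimes\RR)$ to the set of isomorphism classes of $N=(4,4)$ structures, and the symmetry group at $\Pi$ is $\Gamma_\Pi$.
\item $W\cong V_{E_8}\otimes F(8)$. The isomorphism classes of $N=(4,4)$ structures are in bijection with $\mathcal{W}^+\backslash\Gr_4^+(E_8\otimes\RR)$.
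\end{enumerate}
\end{thm}

\begin{proof}
Let $(A',A'')$ be a structure, with $\fk':=A'_1$ and $\fk'':=A''_1$. Choose supercurrents $G'$ of $A'$ and $G''$ of $A''$. Their sum is a supercurrent of $W$.

Suppose first that $W_{1/2}=0$, so that $W\cong\Vf$ by Theorem \ref{thm:CDR}. Since $\fk'$ has level one, it acts on $E_\CC$ with two doublets and twenty singlets. So it is a simple factor of $\so(\Pi')_\CC$ for a four-plane $\Pi'\subset E$. Likewise $\fk''$ determines $\Pi''$. The element $(-1)^{J_0'}$ acts as $-1$ on $\Pi'$ and as $1$ on its complement. By (\ref{eqn:def44}), $(-1)^{J_0'+J_0''}$ acts trivially on $W_1$, hence as $\pm1$ on $E$. It fixes $(\Pi'+\Pi'')^\perp$, so the sign is positive and $\Pi'=\Pi''$. Call this plane $\Pi$, and orient it so that $\fk'$ is the factor so named in \S\ref{sec:str:con}.

By Theorem \ref{thm:Dun} we may assume that $G'+G''=G$. Since $G'$ is fixed by $K''$ and $G''$ is fixed by $K'$, we have $G'=p'G$ and $G''=p''G$. So $(A',A'')=(A'_\Pi,A''_\Pi)$.

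If $g\in\Spin(E)$ carries the structure at $\Pi_1$ to that at $\Pi_2$, then $g\Pi_1=\Pi_2$ with orientations. Moreover $gG$ is the sum of a supercurrent of $A'_{\Pi_2}$ and one of $A''_{\Pi_2}$. So $gG=kG$ for some $k\in\Spin(\Pi_2)$, and $k^{-1}g$ is an element of $\Co_0$ that carries $\Pi_1$ to $\Pi_2$. The converse is clear. A symmetry at $\Pi$ fixes $G$ and centralizes $\so(\Pi)$, so it comes from an element of $\Co_0$ acting as $\pm1$ on $\Pi$. Every such element is a symmetry, and the kernel of the action of $\Co_0$ is its center. This proves the first part.

Now suppose that $W_{1/2}\neq0$. By (\ref{eqn:def44}) and the bound $L_0\geq\frac12|J_0|$ we have $W_{1/2}=P'\oplus P''$, where $P'\subset V'$ is a sum of doublets for $\fk'$ and $P''\subset V''$ is a sum of doublets for $\fk''$. Both are $*$-stable, so their dimensions are multiples of $4$. The fermions in $W_{1/2}$ generate a tensor factor of $W$ \cite{GS}, and the projection of $\fk'$ to this factor has level $\frac14\dim P'$. By unitarity this is at most $1$, and if it equals $1$ then $\fk'$ lies in the factor. Theorem \ref{thm:CDR} now gives $W\cong V_{E_8}\otimes F(8)$ and $\dim P'=\dim P''=4$. So $\fk'$ is a simple factor of $\so(P')$, which amounts to an orientation of $P'$, and similarly for $\fk''$.

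The vector $G'$ is quasi-primary and commutes with $P''$, so it lies in $\bigwedge^3P'\oplus(P'\otimes\mathfrak{e}_8)$. The modes $\xi_1$ with $\xi\in\fk'$ annihilate $G'$ and the second summand, but they have no common null vector in the first. So $G'\in P'\otimes\mathfrak{e}_8$, and similarly for $G''$. Write $G'+G''=\sum_{i=1}^8\psi^i\otimes j^i$, with the $\psi^i$ Hermitian and orthonormal. This is a supercurrent exactly when the $j^i$ are Hermitian, orthonormal and commuting. Thus $G'$ and $G''$ identify $P'$ and $P''$ with complementary oriented four-planes in a Cartan subalgebra of the compact form of $\mathfrak{e}_8$.

These oriented planes do not depend on the choice of $G'$ and $G''$, and they determine the structure up to the action of $O(8)$ on $F(8)$. Every such pair occurs, by the usual realization of $\cA$ with four bosons and four fermions. Two pairs in one Cartan subalgebra are conjugate under the compact group $E_8$ exactly when they are conjugate under the Weyl group. Using a reflection to fix the total orientation, we obtain the second part.
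\end{proof}

\section{The Half Twist}\label{sec:half}

From now on $W=\Vf$, equipped with the structure attached to a four-plane $\Pi$. We write $V'_\Pi$ for $V'$ when $\Pi$ varies.

\subsection{Twined Genera}\label{sec:half:gen}

Set $Q:=(G''_+)_{(0)}$. This is an odd derivation of $W$ with square zero, and it commutes with $V'$ and $\Gamma_\Pi$. The {\em half twist} of $W$ at $\Pi$ is the vertex superalgebra
\begin{gather}
H_\Pi:=\ker Q/\operatorname{im}Q=\bigoplus_iH^i_\Pi,
\end{gather}
where $i$ is the eigenvalue of $J_0''$. By (\ref{eqn:Q}) its translation operator is $L'_{-1}$, and each class has a unique {\em harmonic} representative:
\begin{gather}\label{eqn:harm}
H^i_\Pi\cong\{w\in W\mid J_0''w=iw,\ L_0''w=\tfrac i2w\}.
\end{gather}
So $H^i_\Pi$ is a unitary $V'$-module. It vanishes unless $0\leq i\leq2$, because $L_0''\geq\frac14(J_0'')^2$. We have $H^0_\Pi=V'$, and the level one relations show that $(J'')^+_{-1}$ and $(J'')^-_1$ are inverse isomorphisms between $H^0_\Pi$ and $H^2_\Pi$.

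For $g\in\Gamma_\Pi$ the function of Duncan--Mack-Crane is
\begin{gather}
\phi_g:=\tr_{W_\tw}\big(g(-1)^Fy^{J_0'}q^{L_0-\frac12}\big).
\end{gather}
This is the formulation of \cite{AGHV}. The other half-spin module is used in \cite{DM}, which amounts to reversing the orientation of $\Pi$. By \cite{DM}, $\phi_1$ is the K3 elliptic genus.

\begin{thm}\label{thm:twine}
The group $\Gamma_\Pi$ acts on $H_\Pi$ by automorphisms that fix $A'_\Pi$. For $g\in\Gamma_\Pi$ we have
\begin{gather}\label{eqn:twine}
\begin{split}
\phi_g&=\tr_{W_\tw}\big(g(-1)^Fy^{J_0'}q^{L_0'-\frac14}\bar q^{\,L_0''-\frac14}\big)\\
&=\sum_i(-1)^i\tr_{H^i_\Pi}\big(g(-1)^{J_0'}y^{J_0'-1}q^{L_0'-J_0'/2}\big).
\end{split}
\end{gather}
\end{thm}

\begin{proof}
The first statement follows from Theorem \ref{thm:class}. On $W_\tw$ the odd operator $G''_0$ commutes with $g$, $J_0'$ and $L_0'$, and has square $L_0''-\frac14$. So only the subspace where $L_0''=\frac14$ contributes to $\phi_g$ or to the first trace in (\ref{eqn:twine}), and there they agree.

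The module $W_\tw$ is obtained from $W$ by (\ref{eqn:Li}) with $\ell=-\frac12(J'+J'')$. This replaces $J_0'$ by $J_0'-1$ and $L_0'$ by $L_0'-\frac12J_0'+\frac14$, and similarly for the second copy. The vacuum corresponds to an even vector in $\Pi_\CC$, which $g$ fixes, so the identification respects $g$ and $(-1)^F$. It carries the harmonic space (\ref{eqn:harm}) to the subspace where $L_0''=\frac14$. The second equality now follows from (\ref{eqn:def44}).
\end{proof}

\subsection{The Generic Chiral Algebra}\label{sec:half:lift}

We next show that $V'_\Pi$ is usually no larger than $A'_\Pi$. The proof deforms away from an orbifold point, and identifies the first order obstruction to keeping a field in $V'$ with the obstruction to extending a section of $\Och$ across an exceptional curve.

Let $\mathcal{F}\subset\Och(\CC^2)$ be the subalgebra generated by $b_a$, $c^a$, $\beta_a$ and $\partial\gamma^a$ for $a=1,2$. It consists of four free fermions and four free bosons. Let $\theta$ be the involution induced by $-1$. Let $\mathcal{T}$ be the irreducible $\theta$-twisted $\mathcal{F}$-module freely generated by a vector $\sigma$ that is annihilated by all positive modes of the generators, and by the $c^a_0$. Set
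\begin{gather}\label{eqn:screen}
\delta:=\sum_a(b_a\partial\gamma^a)_{(0)}\sigma,\qquad \Sigma(u):=\sum_{k\geq0}\frac{(-1)^k}{k!}L_{-1}^k\,u_{(k)}\delta\quad(u\in\mathcal{F}^\theta).
\end{gather}

\begin{lem}\label{lem:screen}
The kernel of $\Sigma$ on $\mathcal{F}^\theta_n$ has dimension at most $\dim\cA_n$.
\end{lem}

\begin{proof}
An element $u\in\mathcal{F}^\theta$ is a section of $\Och$ on $(\CC^2\setminus0)/{\pm1}$. We claim that it extends to the minimal resolution of $\CC^2/{\pm1}$ if $\Sigma(u)=0$. Grant this for a moment. Since $u$ is translation invariant, it then defines a global section of $\Och$ on the Kummer surface of an abelian surface. This assignment is injective and preserves weights, so the lemma follows from Theorem \ref{thm:song}.

The resolution is covered by the chart $U\cong\CC^2$ with coordinates $x=(\gamma^1)^2$ and $y=\gamma^2/\gamma^1$, and by the chart with $\gamma^1$ and $\gamma^2$ exchanged. By symmetry it suffices to treat $U$. Let $\cV$ be the algebra of algebraic sections of $\Och$ on $\{\gamma^1\neq0\}$. Then $\cV^\theta=\Och(U^\circ)$, where $U^\circ=\{x\neq0\}$. Write $b,c,\beta$ without indices for the fields attached to the coordinate $x$, and set
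\begin{gather}
\iota:=xb=\tfrac12\sum_a\gamma^ab_a,\qquad \ell:=d\iota=cb+x\beta=\tfrac12\sum_a(c^ab_a+\gamma^a\beta_a),
\end{gather}
with products normally ordered. Then $\ell$ is a current of level zero and $e^{2\pi i\ell_0}=\theta$. So (\ref{eqn:Li}) makes $\cV$ a $\theta$-twisted module. On it $L_{-1}$ acts as $D:=\partial+\ell_{-1}$.

The operators $Y^\ell$ of $\gamma^a$ and $c^a$ are the untwisted ones multiplied by $z^{1/2}$, and those of $\beta_a$ and $b_a$ are multiplied by $z^{-1/2}$. So $\vac$ satisfies the relations that define $\sigma$, and there is a map of twisted $\mathcal{F}$-modules $\mathcal{T}\to\cV$ with $\sigma\mapsto\vac$. It sends $\delta$ to
\[
\operatorname{Res}_z\sum_az^{-1/2}b_a(z)\,\partial_z\big(z^{1/2}\gamma^a(z)\big)\vac=\iota .
\]
Hence $\Sigma(u)=0$ implies that $u$ lies in the kernel $\mathcal{K}$ of the operator
\[
\Sigma^\ell(u):=\sum_{k\geq0}\frac{(-1)^k}{k!}D^k\,u^\ell_{(k)}\iota ,
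\]
where $u^\ell_{(k)}$ are the modes of $Y^\ell(u,z)$. This operator is defined on all of $\Och(U^\circ)$. We will show that $\mathcal{K}=\Och(U)$.

Form the square zero extension of $\cV^\theta$ by its module $(\cV^\theta,Y^\ell,D)$ (cf. \S4.8 of \cite{LL}). By (\ref{eqn:skew}), $\Sigma^\ell$ agrees up to sign with the derivation $\iota_{(0)}$, where $\iota$ is taken in the module. So $\mathcal{K}$ is a subalgebra.

The four fields attached to $y$ commute with $\iota$ and $\ell$, so they lie in $\mathcal{K}$. For the others we have $u^\ell_{(k)}=u_{(k+1)}$ if $u\in\{x,c\}$, and $u^\ell_{(k)}=u_{(k-1)}$ if $u\in\{b,\beta\}$. Every term of $\Sigma^\ell(u)$ then vanishes for $u\in\{x,c,b\}$. For $\beta$ we use $(cb)_{(-1)}b=-\partial b$ to find
\[
\Sigma^\ell(\beta)=\beta_{(-1)}\iota-Db=\beta_{(-1)}\iota-\big(\partial b-\partial b+\beta_{(-1)}\iota\big)=0 .
\]
Thus $\mathcal{K}$ contains $\Och(U)$.

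We have $\Och(U^\circ)=\cO(U^\circ)\otimes\mathcal{P}$, where $\mathcal{P}$ is the polynomial superalgebra in the creation modes of positive weight. The modes of the generators of $\Och(U)$ include all multiplications and partial derivatives on $\mathcal{P}$. So $\mathcal{K}=\mathcal{K}_0\otimes\mathcal{P}$ for an $\cO(U)$-submodule $\mathcal{K}_0$ of $\cO(U^\circ)$ containing $\cO(U)$. If the containment were proper, $\mathcal{K}_0$ would contain $x^{-1}f(y)$ for a non-zero polynomial $f$. But $\Sigma^\ell(x^{-1}f)=(x^{-1}f)_{(-1)}\iota=fb\neq0$. This proves the claim.
\end{proof}

Say that a property holds for {\em very general} $\Pi$ if it holds outside a countable union of proper real algebraic subsets of $\Gr_4^+(E)$. Such a union has measure zero.

\begin{thm}\label{thm:generic}
For very general $\Pi$ we have $V'_\Pi=A'_\Pi$.
\end{thm}

\begin{proof}
The operator $L_0''$ on $W_n$ is polynomial in the Pl\"ucker coordinates of $\Pi$, and its kernel contains $(A'_\Pi)_n$. So it suffices to find, for each $n$, one $\Pi$ with $\dim(V'_\Pi)_n\leq\dim\cA_n$. By Theorem \ref{thm:Dun} we may fix $\Pi$ and vary the supercurrent instead.

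We start from the original construction of $W$ as an orbifold \cite{FLM,Dun}. The sublattice $D_4\oplus D_8$ of $D_{12}^+$ gives a splitting $E=E_1\oplus E_2$, with summands of dimensions $8$ and $16$. It also gives $W=W^+\oplus W^-$, where $W^+$ consists of the cosets $([0],[0])$ and $([1],[1])$, and $W^-$ consists of $([2],[2])$ and $([3],[3])$. Set
\[
\widetilde W:=V_{D_4^+}\otimes V_{D_8^+}\cong F(8)\otimes V_{E_8},
\]
and let $\theta$ act as $-1$ on the coset $[1]$ in each factor. Then $W^+=\widetilde W^\theta$. The $W^+$-module $W^-$ embeds in the $\theta$-twisted $\widetilde W$-module $\widetilde M$ built from the cosets $[2]$ and $[3]$ in each factor. The lowest weight of $\widetilde M$ is $1$.

Take $\Pi\subset E_1$. The eight fermions of $\widetilde W$ span a half-spin module for $\so(E_1)$. Choose a Hermitian orthonormal basis with $\epsilon=1$ on $\psi^1,\dots,\psi^4$ and $\epsilon=-1$ on $\psi^5,\dots,\psi^8$. On $\mathfrak{e}_8$ the involution $\theta$ has fixed algebra $\so_{16}$, so it is a Chevalley involution, and its $-1$ eigenspace contains a $*$-stable Cartan subalgebra. Choose a Hermitian orthonormal basis $j^1,\dots,j^8$ of this subalgebra such that the span of $j^1,\dots,j^4$ meets the root lattice only in $0$.

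Then $G:=\sum_i\psi^ij^i$ is a supercurrent in $W^+$, and $G'=\sum_{i\leq4}\psi^ij^i$. So $\omega''$ is the Virasoro vector of the free fields with $i\geq5$. We have $L_0''\geq\frac12$ on $\widetilde M$. By the choice of the $j^i$, the kernel of $L_0''$ on $\widetilde W$ is generated by the free fields with $i\leq4$. We identify this kernel with $\mathcal{F}$, in such a way that $b_a$ and $c^a$ have $J'$-charges $-1$ and $1$, and $G'=\sum_a(b_a\partial\gamma^a+c^a\beta_a)$. Thus $V'=\mathcal{F}^\theta$ and $G'_-=\sum_ab_a\partial\gamma^a$.

Choose a non-zero $\sigma\in(\Pi\wedge E_2)_\CC\subset W^-_1$ with charges $(J_0',J_0'')=(1,1)$. The unitarity bounds force $L_0'=L_0''=\frac12$ on $\sigma$, so $\sigma$ is harmonic of degree $1$. It lies in the lowest weight space of $\widetilde M$, where $J_0'\leq1$. So it is annihilated by the $c^a_0$ and by all positive modes of the generators of $\mathcal{F}$. Hence it generates a copy of $\mathcal{T}$ in $\widetilde M$.

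Now deform the supercurrent by setting $G(t):=\exp\big(t(\sigma-\sigma^*)_0\big)G$ for real $t$, and keep $\Pi$, $J'$ and $J''$ fixed. The charges that occur in $S$ are $(\pm1,0)$ and $(0,\pm1)$, and $G''_+(t)$ is the component of $G(t)$ with charges $(0,1)$. So, with $\delta$ as in (\ref{eqn:screen}),
\begin{gather}\label{eqn:deriv}
\frac{d}{dt}G''_+(t)\Big|_{t=0}=\sigma_{(0)}G'_-=-(G'_-)_{(0)}\sigma=-\delta .
\end{gather}

Let $r$ be the dimension of the kernel of $L_0''(t)$ on $W_n$ for small $t\neq0$. Over the ring of convergent power series in $t$, this kernel is a direct summand of rank $r$. So the values $u(0)$ of its elements $u(t)$ form an $r$-dimensional subspace of $\mathcal{F}^\theta_n$. Each $u(t)$ satisfies $Q(t)u(t)=0$. Differentiating and using (\ref{eqn:deriv}), we see that $\delta_{(0)}u(0)$ is $Q$-exact.

Skew symmetry in the half twist at $t=0$ now shows that the class of $\Sigma(u(0))$ vanishes, since the translation operator there is $L'_{-1}$. But $\Sigma(u(0))$ lies in the $V'$-module generated by $\sigma$, so it is harmonic. Hence $\Sigma(u(0))=0$. Lemma \ref{lem:screen} gives $r\leq\dim\cA_n$, as required.
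\end{proof}

\subsection{Chiral de Rham Cohomology}\label{sec:half:cdr}

\begin{thm}\label{thm:cdr}
Suppose that $V'_\Pi=A'_\Pi$, as holds for very general $\Pi$. Then for every projective K3 surface $X$ there is an isomorphism of vertex superalgebras
\[
H_\Pi\cong H^*(X,\Och_X)
\]
that preserves the cohomological degree and the $N=4$ structure.
\end{thm}

\begin{proof}
We first compare the two sides as $\cA$-modules. In degrees $0$ and $2$ both are $\cA$, by \S\ref{sec:half:gen} and Theorem \ref{thm:song}. Theorem \ref{thm:twine} with $g=1$ and Theorem \ref{thm:song} then show that the two sides have the same character in degree $1$. On the unitary module $H^1_\Pi$ the operator $L_0'-\frac12J_0'$ is integral by (\ref{eqn:def44}), and $L_0'>0$ because $W_{1/2}=0$. So
\begin{gather}\label{eqn:H1}
H^1_\Pi\cong\bigoplus_{\lambda\in I}L(\lambda)\otimes N_\lambda
\end{gather}
for finite-dimensional spaces $N_\lambda$. By Lemma \ref{lem:ss}, $H^1(X,\Och_X)$ has the same decomposition. The parity in degree $i$ is $(-1)^{J_0+i}$ on both sides.

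Next we check that $H_\Pi$ has the non-degeneracy property in the third part of Theorem \ref{thm:song}. The classes $u\in H^1_\Pi$ annihilated by all modes of $H^1_\Pi$ form an $\cA$-submodule. If it is non-zero then it contains a non-zero highest weight vector $u$. The harmonic representative of $u$ is quasi-primary in $W$, of weight $h$ say. The conjugate $u^*$ has $L_0''=\frac12$ and $J_0''=-1$. So $v:=(J'')^+_0u^*$ is harmonic of degree $1$, and $(J'')^-_0v=u^*$. The operator $(J'')^-_1$ annihilates $u$ and $v$, so
\[
(J'')^-_1\,v_{(2h-2)}u=(u^*)_{(2h-1)}u=\lab u,u\rab\vac\neq0 .
\]
The vector $v_{(2h-2)}u$ has weight $1$ and $J''$-charge $2$, so it is harmonic. Its class is therefore non-zero, which is a contradiction.

On either side, the products that involve degree $0$ are determined by the module structure and skew symmetry. The only other product is $H^1\times H^1\to H^2\cong\cA$, and this is an intertwining operator. The modules $\cA$ and $L(\lambda)$, $\lambda\in I$, are self-contragredient. So by the symmetries of fusion rules \cite{FHL}, the space of intertwining operators $L(\lambda)\times L(\mu)\to\cA$ is zero for $\lambda\neq\mu$, and is spanned by a single operator $\cY_\lambda$ for $\lambda=\mu$. In terms of (\ref{eqn:H1}) the product is therefore $\sum_\lambda\cY_\lambda\otimes B_\lambda$, for bilinear forms $B_\lambda$ on the $N_\lambda$.

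These forms are non-degenerate on both sides, by the previous step and Theorem \ref{thm:song}. Skew symmetry acts on $\CC\cY_\lambda$ by a sign, so $B_\lambda$ is symmetric or antisymmetric according to a rule that depends only on $\lambda$. Non-degenerate complex bilinear forms with the same dimension and symmetry are isometric. Choosing an isometry for each $\lambda$ gives the required isomorphism.
\end{proof}

\section{Bulk Superconformal Field Theory}\label{sec:bulk}

We conclude by determining when $W$ itself has the spectrum of a bulk theory. Set
\[
Z^\pm(\tau):=\tr_W\big((\pm1)^Fq^{L_0'-\frac14}\bar q^{\,L_0''-\frac14}\big),\qquad q=e^{2\pi i\tau}.
\]
A {\em potential bulk superconformal field theory} \cite{CDR} is one for which these functions and their Ramond counterparts transform under the modular group like the partition functions of a bulk theory. In particular, it is required that $Z^-(\tau+1)=Z^+(\tau)$.

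Label the cosets of $A_1^n$ in its dual by binary words, and set $L:=A_1^6\cup(A_1^6+(1^6))$. The NS-NS sector of the tetrahedral K3 sigma model \cite{GTVW} is
\begin{gather}\label{eqn:tetra}
\bigoplus_CV_{L+C}\otimes V_{L+C},
\end{gather}
where $C$ runs over the even words of length $6$ modulo $(1^6)$. By \cite{CDR,TW} this is realized by an $N=(4,4)$ structure on $W$, and is a potential bulk superconformal field theory. We prove the converse.

\begin{thm}\label{thm:bulk}
Suppose that $Z^-(\tau+1)=Z^+(\tau)$ for the structure at $\Pi$. Then $V'\cong V''\cong V_L$, and $W$ is isomorphic to (\ref{eqn:tetra}) as a $V'\otimes V''$-module. There are only finitely many such $\Pi$.
\end{thm}

\begin{proof}
Taking $\tau$ imaginary and comparing real parts, we find that $(-1)^Fe^{2\pi i(L_0'-L_0'')}=1$ on $W$. Since $(-1)^F=e^{2\pi iL_0}$, the operator $2L_0'$ is integral. So $R:=L_0'-L_0''$ has eigenvalues in $\{0,\pm1\}$ on $W_1$. Its eigenspaces for $1$ and $-1$ are the commuting reductive Lie algebras $\fg':=V'_1$ and $\fg'':=V''_1$.

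We have $W_2\cong(E_\CC\otimes E_\CC)\oplus\bigwedge^4E_\CC$, and the traceless symmetric square of $E_\CC$ does not occur in $S\otimes S$. The vector $\varphi:=\omega'-\omega''$ lies in the image of $S\otimes S$, and is orthogonal to $\omega$ and to $L_{-1}W_1$. So $\varphi\in\bigwedge^4E_\CC$. Since $R=\varphi_0$, invariance under $\Spin(E)$ has three consequences. First, $\lab R\xi,\xi\rab$ is a linear function of $\xi\wedge\xi$ for $\xi\in\bigwedge^2E$. Second, $\tr_{W_1}R=0$. Third, $\tr_{W_1}R^2$ is a universal multiple of $\lab\varphi,\varphi\rab$.

To find the multiple, use the difference of the Sugawara vectors of $\fk'$ and $\fk''$. It lies in $\bigwedge^4\Pi_\CC$ and has square norm $1$. Its zero mode is $1$ on $\fk'$, is $-1$ on $\fk''$, and vanishes on their orthogonal complement in $W_1$. So the multiple is $6$. As $\lab\varphi,\varphi\rab=6$, we obtain $\dim\fg'=\dim\fg''=18$.

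Suppose that a simple ideal of $\fg'$ has level one. A long root subalgebra $\fk_1'$ of it is a simple factor of $\so(\Pi_1)_\CC$ for some four-plane $\Pi_1$. Let $\fk_1''$ be the other factor. If $\xi'\in\fk_1'$ and $\xi''\in\fk_1''$ are real unit vectors then $\xi''\wedge\xi''=-\xi'\wedge\xi'$, so $\lab R\xi'',\xi''\rab=-1$. Hence $\fk_1''\subset\fg''$. So $\fg'$ lies in the centralizer $\fk_1'\oplus\so(\Pi_1^\perp)_\CC$ of $\fk_1''$, and the ideal is $\fk_1'$ itself. In the same way $\fk'$ is an ideal.

Write $\fg'=\fk'\oplus\fg$. Then $\fg$ has dimension $15$, and its Sugawara central charge is at most $5$. For a simple ideal of level $k$ and dual Coxeter number $h^\vee$, the ratio of dimension to central charge is $1+h^\vee/k$. For the center it is $1$. The simple Lie algebras of dimension at most $15$ have $h^\vee\leq4$, and only $A_1$ can occur with $k=1$. So every ratio is at most $3$, and therefore every ratio equals $3$. The possible ideals are $A_1$ at level one, and $G_2$ and $A_3$ at level two. Counting dimensions, $\fg$ is $A_1^5$ or $A_3$. In either case $\omega'$ is the Sugawara vector of $\fg'$.

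On $\Pi\wedge\Pi^\perp$ we have $L_0'=\frac12$, and $\fk'$ contributes $\frac14$ of this. But the least positive conformal weight of $A_3$ at level two is $\frac5{16}$. So $\fg'$ is $A_1^6$ at level one.

It follows that $E$ is an orthogonal sum of four-planes $\Pi=\Pi_1,\dots,\Pi_6$, and that $\fg'$ and $\fg''$ each contain one factor of every $\so(\Pi_i)_\CC$. So $W$ is the extension of $V_{A_1^6}\otimes V_{A_1^6}$ that corresponds to $D_2^6\subset D_{12}^+$. The even part of $W$ is given by the words $(C,C)$ with $C$ even. The odd part is given by the words $(C+(1^6),C)$ with $C$ of one fixed parity. The odd vector $G'$ commutes with $\fg''$, so $C=0$ occurs and this parity is even. Thus $V'\cong V''\cong V_L$, and $W$ has the decomposition (\ref{eqn:tetra}).

Finally, let $z_i\in\Spin(E)$ be the central element of the $i$th factor $SU(2)$ attached to $\fg'$. For $i>1$ the product $z_1z_i$ acts trivially on $V'$ and $V''$. So it fixes $G$ and lies in $\Co_0$. Its $-1$ eigenspace on $E$ is $\Pi_1\oplus\Pi_i$. Hence $\Pi$ is the intersection of the $-1$ eigenspaces of two elements of $\Co_0$, and there are finitely many possibilities.
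\end{proof}

\end{document}
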